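# Selling Many Substitutes to a Unit-Demand Buyer with a Veto Tariff

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller of substitutes can gain by offering lotteries, but for independent uniform values the optimal lottery menu has been known only for two goods. We find it for any number $n$ of goods with values uniform on $[c,c+1]$ when the market is covered, meaning that every type must be served. The seller offers the uniform lottery over all goods. The buyer may pay to veto goods, and the probability of a vetoed good is moved to her favorite. The charge depends only on the total amount vetoed and is given by a recursion. This is the unique optimal symmetric mechanism. If the seller may exclude types, the same tariff with an entry fee is optimal among all mechanisms once $c$ exceeds an explicit bound. The proof reduces the problem to an additive one with $n-1$ goods, and then shows that the convexity constraint of that problem can be dropped.

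## 1 Introduction

One good is best sold to one buyer at a posted price (Myerson, 1981). With several substitutes this is no longer true. A lottery over the goods attracts buyers who are nearly indifferent among them, and lets the seller charge more to the others (Thanassoulis, 2004). Airlines and hotel sites sell such lotteries as *opaque goods*.

Which lotteries should be offered, and at what prices? Pavlov (2011a) answered this for two goods with values uniform on $[c,c+1]$. For an arbitrary number of goods, the exact results that we know of identify cases in which lotteries are useless (Haghpanah & Hartline, 2021; Hashimoto et al., 2025). They do not say what is optimal in the remaining cases.

We solve the problem for every number of goods in a covered market, and in the unrestricted model when $c$ is large. Types have $n$ dimensions, but the optimal price depends on a single number: how much probability the buyer moves from goods she dislikes to the good she likes best.

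The argument has three steps. First, we write revenue in terms of the $n-1$ gaps between the buyer's highest value and her other values. The vetoes then behave like goods sold to an additive buyer. Second, we drop the requirement that the buyer's utility be convex, and prove that the relaxed problem has a convex solution anyway. Third, we use convexity to cut this solution into lower-dimensional slices, which determine the prices.

### 1.1 Our results

In a *veto tariff*, the buyer starts from the uniform lottery, names a favorite good, and buys vetoes on other goods. If a vetoed good is drawn, she receives her favorite instead. A fractional veto takes effect with the corresponding probability.

**Theorem 1.** *For every $n\ge2$ and $c\ge0$, the veto tariff of Section 3.1 is optimal in the covered market. Every optimal symmetric mechanism agrees with it almost everywhere.*

The lotteries matter. In a covered market, posted prices never earn more than $c+1/4$, while the revenue of the tariff tends to $c+1/2$ as $n$ grows.

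Our second result removes the coverage requirement.

**Theorem 2.** *For every $n\ge2$ there is an explicit $\bar c_n$ such that, for $c\ge\bar c_n$, the same tariff with an entry fee is optimal among all mechanisms.*

### 1.2 Related work

Thirumulanathan et al. (2019) extend Pavlov's solution to other uniform distributions for two goods. Kash and Frongillo (2016) extend the duality of Daskalakis et al. (2017) to unit demand. Hashimoto et al. (2025) show that a common posted price is optimal for $n$ goods uniform on $[c,c+1]$ exactly when $c$ is at most a threshold $c_n^*<n$. Our Lemma 1 uses their technique of pushing interior mass along the diagonal onto the top faces of the cube.

Fay and Xie (2008), Anderson and Celik (2020) and Balestrieri et al. (2021) study opaque selling in Hotelling-type models. Post and Spann (2012) describe an airline product whose buyers pay to remove destinations from a lottery. Our tariff differs from that product in giving the removed probability to the buyer's favorite.

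For an additive buyer with uniform values, Giannakopoulos and Koutsoupias (2018) proposed the Straight-Jacket Auction and proved it optimal for up to six goods. Basford and Condorelli (2026) prove it optimal for any number of goods, by an argument that also constructs a convex function. Our recursion is an analogue of the slice conditions defining that auction. Our objective weights types differently, so their theorem does not apply, and we do not use it.

Dropping convexity is the transport relaxation of Daskalakis et al. (2013). We recover convexity by splitting an operator into steps that each preserve it, in the manner of Brascamp and Lieb (1976).

## 2 Model

There are $n\ge2$ goods and one buyer, who consumes at most one good. Her values are $c\mathbf 1+y$, where $c\ge0$ and $y$ is uniform on $[0,1]^n$. We write $\bar y$ for the average coordinate of $y$, write $|z|$ for the sum of the coordinates of a vector $z$, and set $m=n-1$.

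A mechanism assigns to each report an allocation $a\in\mathbb R^n_{\ge0}$ with $|a|\le1$ and a payment. All mechanisms are incentive compatible and individually rational. A mechanism is *covering* if $|a|=1$ for every report. In the *covered market*, only covering mechanisms are allowed.

The buyer's utility $u(y)$ is a supremum of affine functions, one for each report. Hence it extends to a convex nondecreasing function on $\mathbb R^n$, and $\nabla u=a$ almost everywhere on the cube (Rochet, 1987). Integration by parts gives the revenue:

$$
\int_{[0,1]^n}\big(\nabla u\cdot(c\mathbf 1+y)-u\big)\,dy=\int u\,d\mu. \tag{1}
$$

Here $\mu$ has density $c+1$ on each top face $\{y_i=1\}$, density $-c$ on each bottom face $\{y_i=0\}$, and density $-(n+1)$ in the interior.

Relabeling the goods uniformly at random preserves revenue and all constraints. We may therefore take $u$ to be symmetric.

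## 3 The results of the covered market

### 3.1 The optimal tariff

For a vector $d$ and a set $A$ of any dimension $k\le m$, let

$$
g(d)=(n+1)\max_i d_i-n,\qquad \nu(A)=\int_A g(d)\,dd .
$$

A subset $A$ of a cube is an *upper set* if it contains every point of the cube that is coordinatewise above one of its points. A nonempty upper set of an open cube has positive volume.

**Definition 1.** For $1\le k\le m$ and $0\le r<1$, let

$$
P_k(r)=\sup\Big\{\inf_{d\in A}|d| \;:\; A\text{ is a nonempty upper set of }(r,1)^k,\ \nu(A)\le0\Big\}.
$$

Set $P(0)=0$. For $\tau=k+f\in[1,m]$, with $k$ an integer and $0\le f<1$, set

$$
P(\tau)=\sup_r\,\{P_k(r)+fr\}. \tag{2}
$$

The mean of $g$ on $(r,1)^k$ is nonpositive exactly when $r\le r_k:=(n-k)/(n+1)$. Nondecreasing functions of independent variables are nonnegatively correlated (Harris, 1960). Therefore $P_k$ is finite on $[0,r_k]$ and equals $-\infty$ beyond it. It is also nonincreasing, so $P(k)=P_k(0)$.

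**Definition 2.** In the *veto tariff*, the buyer names a good $i$ and chooses $\theta_j\in[0,1]$ for each $j\ne i$, with total $\tau=\sum_j\theta_j\in\{0\}\cup[1,m]$. She receives good $j\neq i$ with probability $(1-\theta_j)/n$ and good $i$ with probability $(1+\tau)/n$. She pays $c+P(\tau)/n$.

Let $d\in[0,1]^m$ list the gaps between the buyer's highest value and her other values. With $d_{(1)}\ge d_{(2)}\ge\cdots$, define

$$
S_{k+f}(d)=d_{(1)}+\dots+d_{(k)}+f\,d_{(k+1)}.
$$

The buyer does best to name her favorite and veto her worst goods first. Her utility is therefore $\bar y+w^*(d)/n$, where

$$
w^*(d)=\max\Big\{0,\ \max_{1\le\tau\le m}\big(S_\tau(d)-P(\tau)\big)\Big\}.
$$

The inner maximum is attained by Proposition 1(ii) below.

**Theorem 1.** *For every $n\ge2$ and $c\ge0$, the veto tariff maximizes revenue among covering mechanisms. Every optimal symmetric covering mechanism agrees with it almost everywhere.*

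We prove this in Sections 3.3 and 3.4 and the Appendix.

### 3.2 Analysis of $P$

The prices can be computed one dimension at a time. Let

$$
Z_k(r,p)=\{d\in[r,1]^k:\ |d|\le p,\ \ S_\tau(d)\le P(\tau)\text{ for all }1\le\tau<k\}.
$$

This set depends only on $P_1,\dots,P_{k-1}$.

**Proposition 1.** *Let $1\le k\le m$.*

*(i) For $0\le r<r_k$, $P_k(r)$ is the least $p$ such that $\nu(Z_k(r,p))=\nu([r,1]^k)$.*

*(ii) $P$ is lower semicontinuous, and $P(k)/k\le P(\tau)/\tau$ for $1\le\tau\le k$.*

The proof is in Appendix 6.3. Solving the first two equations gives

$$
P(1)=\frac{n-1}{n+1},\qquad P(2)=\frac{2(n-\sqrt3)}{n+1}\quad(n\ge3).
$$

Let $Z=\{w^*=0\}=Z_m(0,P(m))$ be the set of gaps at which it is optimal to buy no veto. It is convex and symmetric, and $\max_i d_i\le P(1)$ on it. Together with Proposition 1(i), this gives

$$
g<0\text{ on }Z,\qquad \nu(Z)=-\frac1n,\qquad \nu([0,1]^m\setminus Z)=0. \tag{3}
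$$

Fractional vetoes are unnecessary when whole vetoes carry quantity discounts.

**Proposition 2.** *Let $1\le k<m$. If $P(k+1)-P(k)\le\max\{P(k)-P(k-1),0\}$, then the quantities in $(k,k+1)$ can be removed without changing $w^*$.*

The proof is in Appendix 6.3. For example, when $n=4$, solving the recursion numerically gives $(P(1),P(2),P(3))\approx(0.600,\,0.907,\,0.957)$. These prices satisfy the condition.

**Corollary 1.** *The optimal revenue in the covered market tends to $c+1/2$ as $n\to\infty$. Posted prices that cover the market earn at most $c+1/4$.*

*Proof.* Under the tariff the buyer's utility is at least $\bar y$, so revenue is at most $c+1/2$. Conversely, offer the uniform lottery at $c$ and each good at $c+1/2-\eta$, for a small $\eta>0$. The buyer takes a sure good with probability tending to one.

With posted prices, some good, say good 1, costs at most $c$. Fix the other values, and let the best alternative cost $c+\pi$. The buyer takes it only if $y_1\le1-\pi$. The expected payment thus exceeds $c$ by at most $\max_{0\le\pi\le1}\pi(1-\pi)=1/4$. ∎

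### 3.3 The relaxed problem

For $1\le k\le m$ and $0\le r\le r_k$, let $\mathcal R(k,r)$ be the following problem over $w\in L^2((r,1)^k)$:

$$
\text{maximize } J(w)=\int wg\quad\text{subject to}\quad w\ge0,\quad h:=|d|-w\text{ is nondecreasing in each coordinate.}
$$

Monotonicity is required on almost every coordinate line. Convexity is not required.

**Lemma 1.** *Let $U:\mathbb R^n\to\mathbb R$ be symmetric, convex and nondecreasing, with $U(y+t\mathbf 1)=U(y)+t$. Put*

$$
\omega(y)=n\big(U(y)-U(0)-\bar y\big),\qquad w(d)=\omega(0,-d).
$$

*Then $\omega\ge0$, the function $w$ is convex and feasible for $\mathcal R(m,0)$, and*

$$
\int U\,d\mu=c-U(0)+J(w).
$$

*Proof.* Symmetry and Jensen's inequality give $U(y)\ge U(\bar y\mathbf 1)=U(0)+\bar y$, so $\omega\ge0$. The function $|d|-w(d)=n\big(U(0)-U(0,-d)\big)$ is nondecreasing and concave.

Applying (1) to $U$ and integrating by parts, we get

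$$
\int U\,d\mu=c-U(0)+\frac1n\Big(\sum_i\int_{\{y_i=1\}}\omega-(n+1)\int_{[0,1]^n}\omega\Big).
$$

Parametrize the part of the cube where $y_1$ is largest by $y=(1,\mathbf 1-d)-t\mathbf 1$, with $d\in[0,1]^m$ and $0\le t\le1-\max_i d_i$. The Jacobian is one, and $\omega(y)=w(d)$. The $n$ such parts contribute equally. Finally, $1-(n+1)(1-\max_i d_i)=g(d)$. ∎

The next two propositions solve the relaxed problem.

**Proposition 3.** *Problem $\mathcal R(k,r)$ has a least solution $w_{k,r}$. It is symmetric, satisfies $w_{k,r}\le|d|$, and is jointly convex in $(r,d)$.*

The proof is in Appendix 6.1.

**Proposition 4.** *For $1\le k\le m$ and $0\le r\le r_k$,*

$$
w_{k,r}(d)=\max\Big\{0,\ \sup_{1\le\tau<k}\big(S_\tau(d)-P(\tau)\big),\ |d|-P_k(r)\Big\}. \tag{4}
$$

*In particular, $w_{m,0}=w^*$.*

The proof is in Appendix 6.2. We also need a sharper form of optimality.

**Lemma 2.** *Every bounded $w$ feasible for $\mathcal R(m,0)$ satisfies $J(w)\le J(w^*)+\int_Z wg$.*

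*Proof.* Let $C\ge\sup w$. For $0<\eta<1$, the function $w_\eta=\big((1-\eta)w^*+\eta(w-C)\big)_+$ is feasible and vanishes on $Z$. Off $Z$, the quotient $(w_\eta-w^*)/\eta$ converges boundedly to $w-w^*-C$ as $\eta\to0$. Optimality of $w^*$ gives

$$
\int_{[0,1]^m\setminus Z}(w-w^*-C)\,g\le0.
$$

The term with $C$ vanishes by (3). ∎

### 3.4 Proof of Theorem 1

The utility of a symmetric covering mechanism satisfies the assumptions of Lemma 1, and $u(0)\ge0$. By Proposition 4, its revenue is at most $c+J(w^*)$. The veto tariff has $u(0)=0$ and $w=w^*$, so it attains this bound.

Now take any optimal symmetric covering mechanism. It has $u(0)=0$, and its function $w$ solves $\mathcal R(m,0)$. Hence $w\ge w^*$. By Lemma 2, (3) and continuity, $w=0$ on $Z$.

Let $d\notin Z$. Let $s$ be the largest number such that $d'=(\min\{d_i,s\})_i$ lies in $Z$, and let $j\ge1$ be the number of coordinates of $d$ above $s$. Some $\tau\ge1$ satisfies $S_\tau(d')=P(\tau)$. If $\tau<j$, then $P(\tau)=\tau s$, and Proposition 1(ii) gives $P(j)\le js=S_j(d')$. So we may assume $\tau\ge j$. Feasibility of $w$ then yields

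$$
w(d)\le w(d')+|d|-|d'|=S_\tau(d)-P(\tau)\le w^*(d).
$$

Thus $w=w^*$. This determines $u$, and hence the mechanism almost everywhere. ∎

## 4 The results with exclusion

By (3), the measure $\beta$ with density $-ng$ on $Z$ is a probability measure. Define

$$
\sigma_n=\int d_1\,d\beta\in(0,1),\qquad \bar c_n=\frac{(n-1)!}{n\,\sigma_n^{\,n-1}} .
$$

**Theorem 2.** *Let $c\ge\bar c_n$, and let $\varepsilon$ be the positive root of*

$$
\frac{(n+1)\,\varepsilon^n}{n!}+\frac{c\,n\,\varepsilon^{n-1}}{(n-1)!}=1. \tag{5}
$$

*Raise every price in the veto tariff by $\varepsilon/n$, and let the buyer walk away if she prefers. This mechanism is optimal among all mechanisms.*

*Proof.* The bound on $c$ gives $\varepsilon\le\sigma_n$. The simplex $E=\{y\ge0:|y|\le\varepsilon\}$ therefore misses the top faces. By (5), $\alpha=-\mu|_E$ is a probability measure.

Let $u$ be the utility of any symmetric mechanism. As in Pavlov (2011b), we pass to allocations that sum to one. Define

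$$
U(y)=u(y+t\mathbf 1)-t,\qquad t=1-\max_i y_i .
$$

Each affine piece $a\cdot y-b$ of $u$ becomes $a\cdot y+(1-|a|)(\max_i y_i-1)-b$, which is convex and nondecreasing. So $U$ satisfies the assumptions of Lemma 1. Let $\omega$ and $w$ be as in that lemma.

On the cube we have $U\le u$, with equality on the top faces. Moreover, $u\ge0$ on $E$, and $\mu\le0$ off the top faces. Hence

$$
\int u\,d\mu\le\int U\,d\mu+\int U\,d\alpha
=c+\int\bar y\,d\alpha+J(w)+\frac1n\int\omega\,d\alpha. \tag{6}
$$

The set $E$ lies in the convex hull of $0,\sigma_ne_1,\dots,\sigma_ne_n$. Convexity, symmetry and Jensen's inequality give

$$
\sup_E\omega\le\omega(\sigma_ne_1)=w(\sigma_n\mathbf 1)\le\int w\,d\beta. \tag{7}
$$

Lemma 2 says that $J(w)+\frac1n\int w\,d\beta\le J(w^*)$. Thus revenue is at most $c+\int\bar y\,d\alpha+J(w^*)$.

The proposed mechanism has utility $U^*_+$, where $U^*=\bar y+(\omega^*-\varepsilon)/n$ and $\omega^*$ corresponds to $w^*$. Applying (7) to $w^*$ shows that $\omega^*=0$ on $E$. So $U^*\le0$ on $E$, and $U^*>0$ on the rest of the cube. Therefore (6) holds with equality for $U=U^*$, and the bound is attained. ∎

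The threshold can be bounded without computing $P$. The density of $\beta$ is at most $n^2$, and a uniform variable $X$ on $[0,1]$ satisfies $\mathbb E\,e^{\lambda(1/2-X)}\le e^{\lambda^2/24}$. Jensen's inequality gives $e^{\lambda m(1/2-\sigma_n)}\le n^2e^{m\lambda^2/24}$. Optimizing over $\lambda>0$, we obtain

$$
\sigma_n\ge\frac12-\sqrt{\frac{\ln n}{3(n-1)}},\qquad\text{and hence}\qquad \bar c_n\le(2+o(1))^n\,n!.
$$

The condition $c\ge\bar c_n$ is only sufficient. For two goods $\bar c_2=27/8$, while Pavlov (2011a) obtains this mechanism for $c$ above approximately $1.372$.

## 5 Conclusion

For any number of independent uniform substitutes, a covered market is best served by a uniform lottery together with paid vetoes. With an entry fee, the same menu solves the unrestricted problem when values are high enough.

Two questions remain open. We have not determined the optimal unrestricted mechanism for general $n$ when $c_n^*<c<\bar c_n$. We also do not know whether the condition of Proposition 2 holds for all $n$ and $k$, which would make the menu finite. Neither theorem depends on that condition.

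## 6 Appendix

### 6.1 Proof of Proposition 3

*Existence.* If $w$ is feasible, so is $\min\{w,|d|\}$. Their difference $(w-|d|)_+$ is nonnegative and nonincreasing, while $g$ is nondecreasing with nonpositive mean. By Harris's inequality, the truncation does not lower $J$. The feasible functions below $|d|$ form a bounded closed convex subset of $L^2$, so a solution exists.

The minimum and maximum of two solutions are feasible, and their objective values add up to twice the optimum. So both are solutions. It follows that the solution of least norm is the least solution. It is symmetric and at most $|d|$.

For $\eta>0$, let $w^\eta$ maximize $J(w)-\frac\eta2\|w\|^2$ over feasible $w$. Then $\|w^\eta\|\le\|w_{k,r}\|$, and every weak limit as $\eta\to0$ is a solution. Hence $w^\eta\to w_{k,r}$ in $L^2$.

*Splitting.* The function $h^\eta=|d|-w^\eta$ is the $L^2$ projection of the concave function $F_0=|d|-g/\eta$ onto $C_0\cap\dots\cap C_k$. Here $C_0=\{h\le|d|\}$, and $C_i$ consists of the functions that are nondecreasing in $d_i$.

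Let $\Pi_i$ be the projection onto $C_i$, applied for each $r$. We claim that it preserves bounded functions that are jointly concave in $(r,d)$. This is clear for $\Pi_0F=\min\{F,|d|\}$.

For $i\ge1$, the projection acts on each line in direction $i$. On a line, it is the derivative of the greatest convex minorant of a primitive of $F$ (Barlow et al., 1972). Since $F$ is concave, this primitive is first convex and then concave. The minorant follows it up to some point and then runs straight to the right endpoint. The slope of the straight part is the supremum of the slopes of chords ending there. Therefore

$$
\Pi_iF(r,d)=\min\Big\{\sup_{r<a\le d_i}F(r,a,d_{-i}),\ \ \sup_{r<a<1}\int_0^1F\big(r,\,a+s(1-a),\,d_{-i}\big)\,ds\Big\}.
$$

For fixed $s$, the point $a+s(1-a)$ is affine in $a$. So each of the two terms is a partial supremum of a jointly concave function over a convex set. Both are concave, and so is their minimum. This proves the claim.

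*Passing to the limit.* The map $T=\Pi_k\cdots\Pi_0$ is nonexpansive. Its fixed points are exactly $\bigcap_iC_i$, because a projection that moves a point brings it strictly closer to each point of this intersection.

Wittmann (1992) proves the following. If $T$ is a nonexpansive map of a Hilbert space and has a fixed point, then the sequence

$$
F_j=\frac{1}{j+1}F_0+\frac{j}{j+1}\,TF_{j-1}
$$

converges in norm to the fixed point nearest to $F_0$. In our case that point is $h^\eta$, and every $F_j$ is jointly concave by the claim.

Concave functions that converge in $L^2$ on an open cube converge pointwise to the concave representative of their limit. Apply this for each $r$, first as $j\to\infty$ and then as $\eta\to0$. Joint concavity survives both pointwise limits, so $w_{k,r}$ is jointly convex. ∎

### 6.2 Proof of Proposition 4

**Lemma 3.** *For $r\le r_k$, we have $P_k(r)=\sup_d\big(|d|-w_{k,r}(d)\big)$. Consequently, $P_k$ is concave on $[0,r_k]$.*

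*Proof.* Write $w=w_{k,r}$, $h=|d|-w$ and $p=P_k(r)$.

For $t>p$, the upper set $\{h>t\}$ lies in $\{|d|>t\}$. It is therefore empty or has positive $\nu$-mass. Replacing $h$ by $\min\{h,p\}$ raises $J$ by $\int_p^\infty\nu(\{h>t\})\,dt$. Optimality forces $\sup h\le p$.

If $\sup h<p$, there is a nonempty upper set $A$ with $\nu(A)\le0$ and $\inf_A|d|>\sup h$. For small $\eta>0$, the function $w-\eta1_A$ is feasible and no worse than $w$. This contradicts the fact that $w$ is the least solution.

Concavity now follows from Proposition 3. ∎

Fix $K\le m$ and $r\le r_K$. Write $w=w_{K,r}$ and $h=|d|-w$. We prove (4) in dimension $K$.

**Step 1: $w$ is at least the right side of (4).** Lemma 3 gives $w\ge|d|-P_K(r)$. Let $\tau=k+f\in[1,K)$ and $\ell=S_\tau-P(\tau)$. The function $\max\{w,\ell\}$ is feasible.

Up to a null set, split the cube according to which $k$ coordinates are largest. In one such part write $d=(v,z)$, where $v\in(\max z,1)^k$. Then $g(d)=g(v)$, and $\ell-w$ is nondecreasing in $v$. For $t>0$, the upper set $\{v:\ell-w>t\}$ consists of points with

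$$
|v|>P(\tau)-f\max z+t\ge P_k(\max z)+t .
$$

By Definition 1, it is empty or has positive $\nu$-mass. Integrating over $t$ and $z$ shows that $J(\max\{w,\ell\})>J(w)$ unless $w\ge\ell$ almost everywhere. Thus $w\ge\ell$.

**Step 2: slices.** The function $h$ is concave, symmetric and nondecreasing. So, wherever it is differentiable,

$$
d_i\ge d_j\quad\Longrightarrow\quad0\le\partial_ih\le\partial_jh. \tag{8}
$$

Fix $1\le k<K$ and write $d=(v,z)$ with $v\in(r,1)^k$. Define

$$
H(z)=\sup_vh(v,z),\qquad R(z)=\{v:h(v,z)=H(z)\}.
$$

Then $H$ is concave, continuous and nondecreasing, and $R(z)$ is an upper set. Let $\Omega$ be the open set of $z$ such that, for some $\delta>0$, we have $H(z+\delta e_j)>H(z)$ for all $j$.

Near any point of $\Omega$ we can fix $\delta,\gamma>0$ with $H(z+\delta e_j)-H(z)\ge\gamma$ for all $j$. If $\min v\ge\max z$ and $h$ is differentiable at $(v,z)$, then the tangent plane and (8) give

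$$
H(z+\delta e_j)\le h(v,z)+(k+\delta)\,\frac{\partial h}{\partial z_j}(v,z).
$$

In that neighborhood we therefore have, almost everywhere,

$$
\partial_jH\ge\frac\gamma\delta,\qquad\text{and}\qquad\frac{\partial h}{\partial z_j}\ge\frac{\gamma}{k+\delta}\ \text{ whenever }\min v\ge\max z. \tag{9}
$$

*Claim A. For every $z\in\Omega$, we have $H(z)-|z|\ge P_k(\max z)$.*

Suppose that this fails at $z^0$. There is then a nonempty upper set $A$ of $(\max z^0,1)^k$ with $\nu(A)\le0$ and $\inf_A|v|>H(z^0)-|z^0|$. Choose a smooth nonzero $\chi\ge0$ supported close to $z^0$, among points with $\max z<\max z^0$.

Consider $h+\eta\chi(z)1_A(v)$ for small $\eta>0$. It is nondecreasing in $v$ because $A$ is an upper set, and in $z$ by (9). It stays below $|v|+|z|$ by the choice of $A$ and the continuity of $H$. The change in $J$ is $-\eta\,\nu(A)\int\chi\ge0$. We have found a smaller solution than $w$, a contradiction.

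*Claim B. For almost every $z\in\Omega$ with $R(z)\ne\emptyset$, equality holds in Claim A.*

First, every $v\in R(z)$ has $\min v\ge\max z$. Indeed, if $v_i<z_j$, then swapping these coordinates shows that lowering $z_j$ to $v_i$ does not lower $H$. This is impossible because $H$ is concave and $z\in\Omega$.

Take a smooth $\chi\ge0$ with small support in $\Omega$. By (9), the function $h_\eta=\min\{h,H-\eta\chi\}$ is nondecreasing for small $\eta>0$. The quotient $(h-h_\eta)/\eta$ converges boundedly to $\chi(z)1_{R(z)}(v)$. Optimality gives

$$
\int\chi(z)\,\nu(R(z))\,dz\le0.
$$

So $\nu(R(z))\le0$ for almost every $z\in\Omega$. On $R(z)$ we have $|v|\ge H(z)-|z|$, because $w\ge0$. When $R(z)$ is nonempty, Definition 1 now gives $P_k(\max z)\ge H(z)-|z|$.

**Step 3: $w$ is at most the right side of (4).** Both sides are continuous and symmetric. It suffices to consider almost every $d$ with $d_1>\dots>d_K$ at which $h$ is differentiable. By (8), the vanishing partial derivatives of $h$ are the first $k$, for some $0\le k\le K$.

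*Case $k=K$.* The point $d$ maximizes $h$, so $w(d)=|d|-P_K(r)$ by Lemma 3.

*Case $k=0$.* By concavity, all partial derivatives of $h$ are bounded away from zero near $d$. Suppose that $w(d)>0$. Then $w\pm\eta\chi$ is feasible for every smooth $\chi$ supported near $d$ and all small $\eta$. This forces $g=0$ near $d$, which is false. Hence $w(d)=0$.

*Case $1\le k<K$.* Write $d=(v,z)$. Concavity gives $v\in R(z)$, and the positive derivatives in $z$ give $z\in\Omega$. After discarding a null set, we may assume that

- $H(z)-|z|=P_k(z_1)$ and $z_1<r_k$, by Claim B;
- $H$ is differentiable at $z$, and $P_k$ is differentiable at $z_1$.

By Claim A, the function $H(z)-|z|-P_k(z_1)$ has a local minimum at this point. Hence

$$
f:=-P_k'(z_1)=1-\partial_1H(z)<1.
$$

Also $f\ge0$, since $P_k$ is nonincreasing. By concavity of $P_k$, the supremum in (2) is attained at $z_1$. Therefore

$$
w(d)=|v|-P_k(z_1)=S_{k+f}(d)-P(k+f).
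$$

This completes the proof. ∎

### 6.3 Omitted proofs in Section 3.2

**Proof of Proposition 1.** Definition 1 gives $P_1(r)=(n-1)/(n+1)$ for $r\le r_1$. Now fix $k$ and $r<r_k$. Write $p=P_k(r)$, $w=w_{k,r}$ and $h=|d|-w$, extended to the closed cube by (4).

By (4), $w=W_+$, where $W$ is the maximum of the nonzero options. The function $(W+t)_+$ is feasible for every real $t$. The set $\{W=0\}$ is null, because $W$ increases strictly along the diagonal. Differentiating at $t=0$ gives $\nu(\{w>0\})=0$. Hence $p$ solves the equation in (i).

The right side of that equation is negative, so the convex set $Z_k(r,p)$ has positive volume. Also $g<0$ on it, since its points satisfy $\max_i d_i\le P(1)$.

We claim that $Z_k(r,p)$ contains a point with $|d|=p$. Otherwise, by compactness, $w$ is bounded away from zero on $\{|d|\ge p-\eta\}$ for some $\eta>0$. The function $\psi=(h-p+\eta)_+$ is supported in this set, and it is nonzero by Lemma 3. Both $w+t\psi$ and $w-t\psi$ are feasible for small $t>0$, so both are solutions. This contradicts the fact that $w$ is the least solution.

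By the claim, lowering $p$ removes from $Z_k(r,p)$ a set of positive volume on which $g<0$. So $p$ is the least root, which proves (i).

For (ii), take $r=0$. By the claim, symmetry and convexity, $(P(k)/k)\mathbf 1$ lies in $Z_k(0,P(k))$. This gives $P(k)/k\le P(\tau)/\tau$. By (2), $P$ is continuous on each interval $[k,k+1)$. For $k\ge2$, letting $\tau\uparrow k$ in (4) gives $P(k)=\sup h\le\lim_{\tau\uparrow k}P(\tau)$. Thus $P$ is lower semicontinuous. ∎

**Proof of Proposition 2.** Put $q=P(k)-P(k-1)$. We show that

$$
P(k+f)\ge P(k)+f\max\{q,0\}. \tag{10}
$$

If $q\le0$, take $r=0$ in (2). Suppose that $q>0$, and let $h=|d|-w_{k,0}$.

Truncating $h$ just below its supremum $P(k)$ cannot raise $J$. So there are arbitrarily small $\eta>0$ for which the nonempty upper set $A=\{h>P(k)-\eta\}$ has $\nu(A)\le0$. By (4), $h\le\min_i d_i+P(k-1)$, so $A\subset(q-\eta,1)^k$. Hence $P_k(q-\eta)\ge P(k)-\eta$, and (10) follows from (2) as $\eta\to0$.

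Under the hypothesis, (10) gives $P(k+f)\ge(1-f)P(k)+fP(k+1)$. Since $S_{k+f}=(1-f)S_k+fS_{k+1}$, every type weakly prefers one of the quantities $k$ and $k+1$ to $k+f$. ∎
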